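\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\begin{document}
\title[Rates of divergence of lacunary and Khintchine sums]
{Rates of divergence of lacunary, sublacunary and Khintchine sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quas and Wierdl found the largest possible rate of growth of the sums
$\sum_{n\le N}f(T^{a_n}x)$ for $f\in L^p$, and showed that $a_n=2^n$
attains it. We prove that every lacunary sequence attains it, for every
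$1\le p<\infty$. For sequences with
$a_{n+1}/a_n\ge 1+c(\log n)^{-\beta}$ we show that the full rate is
still attained in $L^1$, and we find the sharp power of $\log N$ in
$L^p$. Such a sequence can be pointwise good for $L^p$ exactly when
$\beta>1$ and $p\ge 1+1/\beta$. When $\beta\le1$ it is strong sweeping
out, which solves two problems of Mondal, Roy and Wierdl.

We also prove that $\sum_{n\le N}f(nx\bmod 1)=o(N\log N)$ almost
everywhere for every integrable $f$, which is best possible. Together
with one further example, these results answer the four questions posed
by Quas and Wierdl.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with four concrete theorems. The more general statements
behind them are given in Section \ref{sect:background}.

Let $T$ be an invertible measure-preserving transformation of a Lebesgue
probability space $(X,\mu)$, let $(a_n)$ be a sequence of integers, and
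put $S_Nf(x)=\sum_{n\le N}f(T^{a_n}x)$. Let
$\Phi(u)=u\log u\log\log u\cdots$, where only the iterated logarithms
larger than $1$ are included. Quas and Wierdl \cite{QW}, sharpening work
of Akcoglu, Jones and Rosenblatt \cite{AJR}, proved that almost everywhere
\[
 S_Nf=o(\Phi(N))\quad (f\in L^1),\qquad
 S_Nf=o\bigl(N(\log N)^{1/p}\bigr)\quad (f\in L^p,\ 1<p<\infty).
\]
Say that $(a_n)$ \emph{attains the rate $R(N)$ in $L^p$} if, for every
aperiodic $T$ and every positive sequence $M_N=o(R(N))$, some $f\in L^p$
satisfies $\limsup_N S_Nf/M_N=\infty$ almost everywhere. The second half
of the main result of \cite{QW} is that $(2^n)$ attains the two rates
above. We extend this to all \emph{lacunary} sequences, that is,
sequences of positive integers with $\inf_n a_{n+1}/a_n>1$.

\begin{bigthm}\label{A}
Every lacunary sequence attains the rate $\Phi(N)$ in $L^1$, and the rate
$N(\log N)^{1/p}$ in $L^p$ for $1<p<\infty$. So does every enumeration,
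in any order, of an infinite Sidon set of nonzero integers.
\end{bigthm}

\begin{rem*}
In \cite{QW} this is proved for geometric sequences $(k^n)$, and for
sequences whose ratios $a_{n+1}/a_n$ grow faster than a power of $n$
(for $p=1$) or of $\log n$ (for $p>1$). The general lacunary case is
left there as a question. Recently Ho \cite{Ho} obtained the rate
$N(\log N)^{1/p-\epsilon}$, $p\ge2$, for the doubling map along specially
constructed times.
\end{rem*}

Our method goes well beyond lacunarity. For $\beta>0$, let
$\mathcal G_\beta$ be the class of strictly increasing sequences of
positive integers for which there is a $c>0$ with
\[
 \frac{a_{n+1}}{a_n}\ge 1+\frac{c}{(\log n)^\beta}\qquad(n\ge2).
\]

\begin{bigthm}\label{B}
Let $\beta>0$ and $1<p<\infty$. Put $\theta=\min(1/p,1-1/p)$ and
$\gamma=1/p-\beta\theta$.
\begin{enumerate}
\item Every sequence in $\mathcal G_\beta$ attains the rate $\Phi(N)$ in
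$L^1$.
\item Every sequence in $\mathcal G_\beta$ attains the rate
$N(\log N)^{\gamma}(\log\log N)^{-\theta}$ in $L^p$.
\item If $\gamma\ge0$, there is a sequence in $\mathcal G_\beta$ such that
for all $T$ and all $f\in L^p$,
\[
 S_Nf=o\bigl(N(\log N)^\gamma\log\log N\bigr)\quad\text{a.e.}
\]
\end{enumerate}
\end{bigthm}

A sequence is \emph{good for $L^p$} if $S_Nf/N$ converges almost
everywhere for all $T$ and all $f\in L^p$. It is \emph{strong sweeping
out} if every aperiodic system contains sets $U$ of arbitrarily small
measure with $\limsup S_N\one_U/N=1$ and $\liminf S_N\one_U/N=0$ almost
everywhere.

\begin{bigthm}\label{C}\
\begin{enumerate}
\item If $0<\beta\le1$, every sequence in $\mathcal G_\beta$ is strong
sweeping out.
\item If $\beta>1$ and $1\le p\le\infty$, then $\mathcal G_\beta$ contains
a sequence that is good for $L^p$ if and only if $p\ge1+1/\beta$.
\end{enumerate}
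\end{bigthm}

\begin{rem*}
Lacunary sequences are strong sweeping out by \cite{ABJLRW}. Jones and
Wierdl \cite{JW} proved divergence in $L^p$ for $\beta<1/p$. Mondal, Roy
and Wierdl \cite{MRW} proved strong sweeping out when
$a_{n+1}/a_n\ge1+(\log\log n)^{-1+\eta}$ with $\eta>0$; see \cite{DMW}
for a recent account. They asked whether the ratio $1+1/\log\log n$
forces strong sweeping out, and whether the ratio $1+1/\log n$ forces
divergence in $L^2$. Part (1) answers both questions affirmatively.

In the other direction, Jones, Lacey and Wierdl \cite{JLW} found
sequences in $\mathcal G_\beta$ that are good for $L^2$, for every
$\beta>1$. Our upper bounds in Theorems \ref{B} and \ref{C} are
variations on their result and on Bourgain's random method
\cite{Bo88}. The main novelty is in the lower bounds.
\end{rem*}

Our last topic is Khintchine's sums
$K_Nf(x)=\sum_{n\le N}f(nx\bmod1)$. Marstrand \cite{Marstrand} showed
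that $K_Nf/N$ may diverge, and Quas and Wierdl showed that for $p>1$ the
exact rate in $L^p$ is again $N(\log N)^{1/p}$. In $L^1$ they placed the
rate between $N\log N$ and $\Phi(N)$. They asked whether these sums are
as bad as possible in $L^1$, or at least whether $K_Nf/(N\log N)$ can
diverge. The answer to both questions is no.

\begin{bigthm}\label{D}
For every $f\in L^1([0,1))$,
\[
 \lim_{N\to\infty}\frac1{N\log N}\sum_{n\le N}f(nx\bmod 1)=0
 \quad\text{a.e.}
\]
\end{bigthm}

By the lower bound just mentioned \cite[Section 7]{QW}, no sequence
$M_N=o(N\log N)$ can replace $N\log N$ here.

\section{Background and Statement of Results}\label{sect:background}

We use the notation of \cite{QW}. The bracket $[P]$ is $1$ if $P$ holds
and $0$ if not. For $t\ge1$, let $I_t=\{n\colon 2^{t-1}<n\le2^t\}$ and
$A_t=2^{-t}S_{2^t}$. For a sequence $w=(w_t)$ of positive weights, put
\[
 C_1(w)=\sup_{y>0}\sum_t[y<w_t<2^ty]\,w_t,\qquad
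 C_p(w)^p=\sup_{y>0}y^p\sum_t[w_t>y]\quad(p>1).
\]
If $C_p(w)<\infty$, then $w_tA_tf\to0$ almost everywhere for all
$f\in L^p$, whatever the sequence $(a_n)$
\cite[Theorems 2.2 and 2.3]{QW}.

\begin{defn*}
The sequence $(a_n)$ is \emph{$w$-bad in $L^p$} if for every aperiodic
$T$ there is a nonnegative $f\in L^p$ with
$\limsup_t w_tA_tf=\infty$ almost everywhere. It is \emph{ultimately bad
in $L^p$} if it is $w$-bad in $L^p$ whenever $C_p(w)=\infty$.
\end{defn*}

In \cite{QW} ultimate badness is defined by the failure of a weak type
inequality, and the two definitions agree by \cite[Fact 2.1]{QW}. If $w$
is unbounded, the function $f=1$ shows that every sequence is $w$-bad.
Our hypotheses on $w$ are unaffected by scaling, so in proofs of
$w$-badness we may assume that $w_t\le1$.

The first theorem says that lacunarity is precisely the growth
condition that forces ultimate badness.

\begin{thm}\label{thm:lac}\
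\begin{enumerate}
\item Lacunary sequences, and enumerations of infinite Sidon sets of
nonzero integers, are ultimately bad in $L^p$ for all $1\le p<\infty$.
\item If $\xi_n\to0$, there is an increasing sequence of positive
integers with $a_{n+1}/a_n\ge1+\xi_n$ for all large $n$ that is not
ultimately bad in any $L^p$.
\end{enumerate}
\end{thm}

For a strictly increasing sequence of positive integers, put
\[
 \epsilon_t=\min\Bigl\{\frac12,\
 \min_{n\le 2^t}\Bigl(\frac{a_{n+1}}{a_n}-1\Bigr)\Bigr\},
\]
and let $H_t$ be the least power of $2$ that is at least
$4\epsilon_t^{-1}\log_2(1/\epsilon_t)$. The sequence $(H_t)$ is
nondecreasing.

\begin{thm}\label{thm:sub}
Let $(a_n)$ be a strictly increasing sequence of positive integers.
\begin{enumerate}
\item Let $1\le p<\infty$. Then $(a_n)$ is $w$-bad in $L^p$ if either of
the following holds:
\begin{align}
 \sup_{y>0}\ &y^p\sum_t\frac{[w_t>y]}{H_t}=\infty,\label{eq:I}\\
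 \sup_{y>0}\ &y^{p-1}\sum_t[H_ty<w_t<2^ty]\,w_t=\infty.\label{eq:II}
\end{align}
\item If $\sum_t1/H_t=\infty$, then $(a_n)$ is strong sweeping out.
\end{enumerate}
\end{thm}

Theorem \ref{D} comes from an inequality valid for every action of the
multiplicative semigroup of positive integers.

\begin{thm}\label{thm:mult}
Let $(T_n)$ be measure-preserving transformations of $(X,\mu)$, not
necessarily invertible, with $T_1$ the identity and
$T_{mn}=T_m\circ T_n$. Put $V_tf=2^{-t}\sum_{n\in I_t}f\circ T_n$. There
is an absolute constant $C$ such that for all $f\in L^1$ and $\lambda>0$,
\[
 \sum_{t\ge1}\mu\{V_t|f|\ge\lambda t\}\le\frac C\lambda\|f\|_1.
\]
\end{thm}

The remaining question in \cite{QW} is whether ultimate badness in $L^1$
implies ultimate badness in $L^p$. It does not.

\begin{thm}\label{thm:onlyL1}
There is a nondecreasing sequence of positive integers that is
ultimately bad in $L^1$, but not in $L^p$ for any $1<p<\infty$.
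\end{thm}

All our counterexamples are built on $\Z$. For a finite nonempty
$B\subset\Z$ we write $S_N\one_B(x)=\#\{n\le N\colon x+a_n\in B\}$ and
\[
 E(B,y)=\{x\in\Z\colon w_tA_t\one_B(x)\ge y\text{ for some }t\}.
\]
The passage to aperiodic systems is standard (compare \cite{ABJLRW}). We
include a proof of the form that we need.

\begin{lem}\label{lem:transfer}\
\begin{enumerate}
\item If $\sup_{B,y}y^p|E(B,y)|/|B|=\infty$, then $(a_n)$ is $w$-bad in
$L^p$.
\item Suppose that for every $\eta>0$ and every $L$,
\[
 \sup_B\frac1{|B|}\,\#\{x\colon S_N\one_B(x)\ge(1-\eta)N
 \text{ for some }N\ge L\}=\infty.
\]
Then $(a_n)$ is strong sweeping out.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be aperiodic, let $B,E\subset\Z$ be finite and nonempty, and let
$0<\eta<1$. Take a Rokhlin tower such that, for $x$ outside a set of
measure $\eta/8$, the points $T^{-e}x$ $(e\in E)$ lie in distinct levels.
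Form $Z$ by choosing each level independently with probability
$q=\min(1,\log(8/\eta)/|E|)$. The expected measure of $Z$ is at most $q$,
and that of the complement of $\bigcup_{e\in E}T^eZ$ is at most $\eta/4$.
By Markov's inequality, for some $Z$ these measures are at most $2q$ and
$\eta$ respectively. Put $\tilde B=\bigcup_{b\in B}T^bZ$. Then
\[
 \mu(\tilde B)\le2\log(8/\eta)\,|B|/|E|,
\]
and for each $x$ outside a set of measure $\eta$ there is an $e\in E$ with
$S_N\one_{\tilde B}(x)\ge S_N\one_B(e)$ for all $N$.

For (1), take $\eta=2^{-i}$ and suitable $B$, $y$ and $E\subset E(B,y)$.
The function $f_i=(i/y)\one_{\tilde B}$ then has $\|f_i\|_p\le2^{-i}$, and
$\sup_tw_tA_tf_i\ge i$ outside a set of measure $2^{-i}$. For
$f=\sum_if_i$ we get $\sup_tw_tA_tf=\infty$ almost everywhere. Each
$A_tf$ is finite almost everywhere, so the upper limit is infinite too.

For (2), fix $\delta>0$. We can choose inductively sets $U_i$ and
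integers $1=N_0<N_1<\cdots$ with $\mu(U_i)\le\delta2^{-i}/N_{i-1}$, such
that outside a set of measure $2^{-i}$ we have
$S_N\one_{U_i}\ge(1-2^{-i})N$ for some $N\in[i,N_i]$. The set of $x$ for
which some $T^{a_n}x$ with $n\le N_i$ lies in $\bigcup_{j>i}U_j$ has
measure at most $\delta2^{-i}$. Let $U$ be the union over even $i$ of the
disjoint sets $U_i\setminus\bigcup_{j>i}U_j$, so that $\mu(U)<\delta$. By
the Borel--Cantelli lemma, the even stages give
$\limsup S_N\one_U/N=1$ and the odd stages give $\liminf S_N\one_U/N=0$
almost everywhere.
\end{proof}

\section{Ultimate Badness of Lacunary Sequences}

The arguments for general rapidly growing sequences in \cite{JW,QW,MRW}
choose a rotation that sends the $a_n$ to prescribed places. We instead
take $B$ to consist of sums of terms of the sequence, with a prescribed
number of terms from each block $I_t$. Changing that number by one in a
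single block gives a set on which the corresponding average is large, and
different blocks give disjoint sets. Sumsets of a different shape are
used in \cite[Section 6]{QW} for $(k^n)$ with $p>1$. Layers of the
discrete cube are also familiar as test sets in coding theory \cite{FT}.

Let $J$ be a finite set. Suppose that for each $t\in J$ we have a group
of $m_t$ sets of nonzero integers, called \emph{cells}, each with $h_t$
elements, and that all the cells are pairwise disjoint. A
\emph{selection} is a set formed by taking at most one element from each
cell. Its \emph{type} is $\mathbf l=(l_t)_{t\in J}$, where $l_t$ is the
number of elements taken from group $t$. The cells are
\emph{independent} if distinct selections have distinct sums.

\begin{lem}\label{lem:layers}
Let $1\le k_t\le m_t$ for $t\in J$. Suppose that the selections whose
types satisfy $l_t\le k_t$ for all $t$ have distinct sums. Put
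$\rho_t=(m_t-k_t+1)h_t/k_t$.
\begin{enumerate}
\item There are a finite nonempty set $B$ and disjoint sets $E_t$ with
$|E_t|=|B|/\rho_t$, such that each $x\in E_t$ satisfies $x+a\in B$ for at
least $(m_t-k_t+1)h_t$ elements $a$ of the cells of group $t$.
\item There are a finite nonempty set $B$ and disjoint sets $E_t$ with
$|E_t|=\rho_t|B|$, such that each $x\in E_t$ satisfies $x+a\in B$ for at
least $k_t$ elements $a$ of the cells of group $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma(\mathbf l)$ be the set of sums of selections of type
$\mathbf l$. For $0\le\mathbf l\le\mathbf k$ these sets are disjoint, and
\[
 |\Sigma(\mathbf l)|=\prod_{t\in J}\binom{m_t}{l_t}h_t^{l_t}.
\]
Raising $l_t$ from $k_t-1$ to $k_t$ multiplies this number by $\rho_t$.
Let $\mathbf e_t$ be the $t$th unit vector.

For (1), take $B=\Sigma(\mathbf k)$ and
$E_t=\Sigma(\mathbf k-\mathbf e_t)$. A point of $E_t$ leaves $m_t-k_t+1$
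cells of group $t$ unused, and adding any element of one of them gives a
point of $B$.

For (2), let $\mathbf k'=(k_t-1)_{t\in J}$, and take
$B=-\Sigma(\mathbf k')$ and $E_t=-\Sigma(\mathbf k'+\mathbf e_t)$. A point
of $E_t$ uses $k_t$ elements of group $t$, and adding any one of them
gives a point of $B$.
\end{proof}

Since the $k_t$ are at our disposal, we can match each block to its
weight.

\begin{lem}\label{lem:core}
Let $0<\delta\le1$ and $y>0$. Suppose that the cells are independent,
that those of group $t$ are subsets of $\{a_n\colon n\in I_t\}$, and that
$m_th_t\ge\delta2^t$ for $t\in J$.
\begin{enumerate}
\item If $w_t>y$ for $t\in J$, then some $B$ satisfies
\[
 |E(B,\delta y/2)|\ge\frac{|B|}2\sum_{t\in J}\frac1{h_t}.
\]
\item If $h_ty<w_t<2^ty$ for $t\in J$, then some $B$ satisfies
\[
 |E(B,\delta y/2)|\ge\frac{\delta|B|}{4y}\sum_{t\in J}w_t.
\]
\end{enumerate}
\end{lem}

\begin{proof}
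For (1), use Lemma \ref{lem:layers}(1) with $k_t=\lceil m_t/2\rceil$. We
have $m_t/2\le m_t-k_t+1\le2k_t$. Hence $\rho_t\le2h_t$, and
$A_t\one_B\ge\delta/2$ on $E_t$.

For (2), use Lemma \ref{lem:layers}(2) with
$k_t=\lceil\delta2^{t}y/(2w_t)\rceil$. The inequality $w_t>h_ty$ gives
$k_t\le\lceil m_t/2\rceil$, and the inequality $w_t<2^ty$ gives
$k_t\le2^{t+1}y/w_t$. Therefore
$\rho_t\ge m_th_t/(2k_t)\ge\delta w_t/(4y)$. On $E_t$ we have
$w_tA_t\one_B\ge w_t2^{-t}k_t\ge\delta y/2$.
\end{proof}

Recall that $\Lambda\subset\Z$ is a \emph{Sidon set} if there is a $K$
with $\sum|c_a|\le K\sup_\alpha|\sum c_ae^{2\pi ia\alpha}|$ for all
finitely supported $(c_a)_{a\in\Lambda}$.

\begin{proof}[Proof of Theorem \ref{thm:lac}(1)]
The sequences in question have the following property, for some
$\delta\in(0,1]$.
\begin{quote}
For every finitely supported sequence $c_n\ge0$ there is a set $Q$ of
indices such that $(a_n)_{n\in Q}$ has distinct subset sums and
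$\sum_{n\in Q}c_n\ge\delta\sum_nc_n$.
\end{quote}
For a lacunary sequence, choose $r$ with $a_{n+r}\ge2a_n$ for all $n$,
take $\delta=1/r$, and let $Q$ be the heaviest residue class modulo $r$.
For Sidon sets the property is a theorem of Bourgain \cite{Bo85}, a
weighted form of Pisier's characterization of these sets.

Let $J_0$ be finite and let $v_t>0$ for $t\in J_0$. Apply the property
with $c_n=v_t/|I_t|$ for $n\in I_t$, $t\in J_0$, and $c_n=0$ otherwise.
Let $J$ be the set of $t\in J_0$ with $|Q\cap I_t|\ge\delta|I_t|/2$. Then
$\sum_Jv_t\ge(\delta/2)\sum_{J_0}v_t$. The singletons $\{a_n\}$ with
$n\in Q\cap I_t$, $t\in J$, are independent cells. They satisfy the
hypotheses of Lemma \ref{lem:core} with $h_t=1$ and with $\delta/4$ in
place of $\delta$.

If $p>1$, let $J_0$ be any finite subset of $\{t\colon w_t>y\}$, put
$v_t=1$, and use part (1) of that lemma. If $p=1$, let $J_0$ be any
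finite subset of $\{t\colon y<w_t<2^ty\}$, put $v_t=w_t$, and use part
(2). In both cases we obtain
\[
 \sup_{B,y}\frac{y^p|E(B,y)|}{|B|}\ge c\,C_p(w)^p,
\]
where $c>0$ depends only on $\delta$ and $p$. Now apply Lemma
\ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $w_t=2^t/M_{2^t}$. If $p>1$, then $w_tt^{1/p}\to\infty$. If $p=1$,
then $w_t\Phi(t)\to\infty$, because $\Phi(2^t)\le2^t\Phi(t)$. In either
case $C_p(w)=\infty$ by \cite[Proposition 2.5]{QW}, and Theorem
\ref{thm:lac}(1) applies.
\end{proof}

\section{Proofs of the Sublacunary Lower Bounds}

A sublacunary sequence may have few terms with distinct subset sums.
However, a large proportion of its terms can be arranged into independent
cells.

\begin{lem}\label{lem:indep}
Let $(a_n)$ be a strictly increasing sequence of positive integers, and
let $P_1,\dots,P_s$ be intervals of indices. Suppose that for each $i>1$
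there is a $t$ with $\max P_i\le2^t$ and
$\min P_i-\max P_{i-1}\ge H_t$. Then the cells $\{a_n\colon n\in P_i\}$
are independent.
\end{lem}

\begin{proof}
Take two distinct selections, and let the $i$th cell be the last in which
they differ. If $i=1$ their sums clearly differ. Otherwise, let $t$ be as
in the statement and put $\epsilon=\epsilon_t$, $u=\max P_{i-1}$ and
$v=\min P_i$. Since $1+\epsilon\ge2^\epsilon$, the contributions of the
$i$th cell differ by at least
\[
 \epsilon a_v\ge\epsilon(1+\epsilon)^{H_t}a_u\ge\epsilon^{-3}a_u.
\]
The contributions of the earlier cells differ by at most
$\sum_{n\le u}a_n\le2a_u/\epsilon$, which is smaller.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
For (1), assume that $w_t\le1$, so that only $y<1$ matters. The $t$ with
$H_t>2^{t-2}$ contribute at most $\sum_t2^{2-t}=4$ to the sum in
\eqref{eq:I}. They contribute at most $\sum_t[2^ty<4]2^ty\le8$ to the sum
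in \eqref{eq:II}. We may therefore discard them.

For each remaining $t$, cut $I_t$ into intervals of length $2H_t$, and
let the second half of each interval index a cell. Then $h_t=H_t$ and
$m_th_t=2^t/4$. By Lemma \ref{lem:indep}, any finite collection of these
cells is independent. The hypothesis of Lemma \ref{lem:transfer}(1) now
follows from Lemma \ref{lem:core}(1) if \eqref{eq:I} holds, and from
Lemma \ref{lem:core}(2) if \eqref{eq:II} holds.

For (2), fix $L$ and $\eta=2^{-r}$, where $r\ge1$. Call $t$ admissible if
$r$ divides $t$, $2^t\ge L$ and $H_t\le2^{t-2r}$. Since $(H_t)$ is
monotonic, $\sum1/H_t$ diverges along the multiples of $r$. The other two
conditions remove only a convergent part of this series. So it diverges
along the admissible $t$.

Let $J$ be a finite set of admissible $t$. For $t\in J$, cut
$(2^{t-r},2^t]$ into intervals of length $2^rH_t$, and delete the first
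$H_t$ indices of each. The resulting cells are independent by Lemma
\ref{lem:indep}. They satisfy $h_t\le H_t/\eta$ and
$m_th_t=(1-\eta)^22^t$. Apply Lemma \ref{lem:layers}(1) with
$k_t=\lceil\eta m_t\rceil$. On $E_t$ we have $A_t\one_B\ge(1-\eta)^3$.
Also $\rho_t\le H_t/\eta^2$, so
\[
 \Bigl|\bigcup_{t\in J}E_t\Bigr|\ge\eta^2|B|\sum_{t\in J}\frac1{H_t}.
\]
The last sum can be made arbitrarily large, and Lemma
\ref{lem:transfer}(2) applies.
\end{proof}

For a sequence in $\mathcal G_\beta$ we have
\begin{equation}\label{eq:H}
 H_t=O(t^\beta\log t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}, parts (1) and (2)]
For (1), put $w_t=\min(1,2^t/M_{2^t})$, so that $w_t\Phi(t)\to\infty$.
Let $z$ be large, $y=2^{-z}$ and $\kappa=1/(2\beta+6)$. For
$z<t\le e^{\kappa z}$ we have $t^{\beta+3}<2^z$, and hence
\[
 H_ty\le t^{\beta+1}2^{-z}<t^{-2}\le1/\Phi(t)<w_t\le1<2^ty.
\]
The identity $\Phi(e^u)=e^u\Phi(u)$ shows that $\int_u^{e^u}dt/\Phi(t)$
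is constant for $u\ge1$, and its value at $u=1$ is $1$. Since
$\int_{\kappa z}^zdt/\Phi(t)\to0$, it follows that
$\sum_{z<t\le e^{\kappa z}}1/\Phi(t)\to1$. Thus
$\sum_{z<t\le e^{\kappa z}}w_t\to\infty$, and \eqref{eq:II} holds with
$p=1$.

For (2), let $z$ run through the powers of $2$, and let $u_z$ be the
minimum of $2^t/M_{2^t}$ over $z<t\le2z$. It suffices to prove
$w$-badness for weights with $w_t=u_z$ when $z<t\le2z$. The hypothesis on
$M_N$ and \eqref{eq:H} give
\[
 zu_z^p/H_{2z}^{p\theta}\to\infty.
\]
If $p\ge2$, then $p\theta=1$, and the choice $y=u_z/2$ gives
\eqref{eq:I}. If $p<2$, then $p\theta=p-1$, and we take
$y=u_z/(2H_{2z})$. For large $z$, every $t\in(z,2z]$ satisfies
$H_ty<w_t<2^ty$, and this gives \eqref{eq:II}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}: the negative statements]
If $\beta\le1$, then $\sum1/H_t=\infty$ by \eqref{eq:H}, and Theorem
\ref{thm:sub}(2) applies. If $\beta>1$ and $1<p<1+1/\beta$, then
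$\gamma>0$, and we can take $M_N=N$ in Theorem \ref{B}(2). For $p=1$ we
use Theorem \ref{B}(1).
\end{proof}

In $L^1$, much slower growth is enough to force divergence.

\begin{cor}\label{cor:L1}
Let $(a_n)$ be a strictly increasing sequence of positive integers with
$(a_{n+1}/a_n-1)\,n/\log n\to\infty$. Then in every aperiodic system some
$f\in L^1$ has $\limsup S_Nf/N=\infty$ almost everywhere.
\end{cor}

\begin{proof}
Here $H_t=o(2^t)$. Take $w_t=1$ and $y=2^{-z}$. For any fixed $k$ and all
large integers $z$, each $t\in(z,z+k]$ satisfies $H_ty<1<2^ty$. So
\eqref{eq:II} holds with $p=1$.
\end{proof}

\section{Proofs of the Sublacunary Upper Bounds}

We use random sequences, in the manner of \cite{Bo88,JLW}. If $Z$ is a
sum of $N$ independent variables of the form $Y-\E Y$ with $|Y|=1$, then
Hoeffding's inequality, applied to the real and imaginary parts, gives
\begin{equation}\label{eq:hoeff}
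 \mathbb P(|Z|>u)\le4e^{-u^2/(4N)}.
\end{equation}

\begin{lem}\label{lem:random}
Let $(\xi_n)$ be nonincreasing with $1/(2\sqrt n)\le\xi_n\le1/2$, and put
$\sigma_N=N^{-1}\sum_{n\le N}\xi_n$. There are positive integers $a_n$
with $a_{n+1}/a_n\ge1+\xi_n$, and a constant $C$, such that in every
system $S_N/N=P_N+\Delta_N$, where
\begin{enumerate}
\item $P_N$ is a convex combination of powers of $T$, and $P_Nf$
converges almost everywhere for each $f\in L^1$;
\item $\|\Delta_Nf\|_2^2\le C\sigma_N\|f\|_2^2$ for each $f\in L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $b_1=1$, $d_n=\max_{j\le n}\lceil2\xi_jb_j\rceil$ and
$b_{n+1}=b_n+2d_n$. Then $b_n\ge n$, and $d_n$ is nondecreasing and tends
to infinity. Choose the $a_n$ independently and uniformly from the
integers in $[b_n,b_n+d_n)$. For every outcome,
\[
 a_{n+1}/a_n\ge1+d_n/(b_n+d_n)\ge1+\xi_n.
\]

Let $P_N$ be the expectation of $S_N/N$. Its coefficients are dominated by
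the kernel equal to $1/(Nd_n)$ on $[b_n,b_{n+1})$ for $n\le N$. This
kernel is nonincreasing and has mass $2$, so $\sup_N|P_Nf|$ is at most
twice the ergodic maximal function. Moreover, $P_Nf$ converges when $f$ is
invariant, and also when $f=g-g\circ T$ with $g$ bounded, since
$d_n\to\infty$. These functions span a dense subspace of $L^1$, which
proves (1).

Next we bound $b_n$. Suppose that the maximum defining $d_n$ is attained
at $j$. If $j\le n/2$, then $b_n\ge2(n-j)d_n\ge nd_n$. Otherwise
$d_n\le2\xi_{\lceil n/2\rceil}b_n+1$. In both cases
$d_n/b_n\le2\xi_{\lceil n/2\rceil}+1/n$. As $1/n\le2\xi_n$, we obtain
\[
 \log b_{N+1}\le2\sum_{n\le N}d_n/b_n\le12N\sigma_N.
\]
Let $Z_N(\alpha)=\sum_{n\le N}(e^{2\pi ia_n\alpha}-\E e^{2\pi ia_n\alpha})$,
and consider $b_{N+1}^2$ equally spaced points of $[0,1)$. By
\eqref{eq:hoeff}, the probability that $|Z_N|>10N\sqrt{\sigma_N}$ at one
of them is at most $4e^{-N\sigma_N}\le4e^{-\sqrt N/2}$. Between
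consecutive points $Z_N$ changes by at most $4\pi$. By the
Borel--Cantelli lemma, almost surely
$\sup_\alpha|Z_N(\alpha)|=O(N\sqrt{\sigma_N})$. The spectral theorem now
gives (2).
\end{proof}

Note that $\Delta_N$ has norm at most $2$ on $L^1$ and on $L^\infty$. In
the next two proofs we take
$\xi_n=\frac12\max(n^{-1/2},(1+\log n)^{-\beta})$. Then
$(a_n)\in\mathcal G_\beta$ and $\sigma_N=O((\log N)^{-\beta})$. It
suffices to consider $f\ge0$.

\begin{proof}[Proof of Theorem \ref{B}(3)]
By interpolation, $\|\Delta_{2^t}f\|_p\le Ct^{-\beta\theta}\|f\|_p$. Hence
\[
 \sum_{t\ge2}\Bigl\|\frac{\Delta_{2^t}f}{t^\gamma\log t}\Bigr\|_p^p
 \le C^p\|f\|_p^p\sum_{t\ge2}\frac1{t(\log t)^p}<\infty.
\]
Since $P_{2^t}f$ converges and $\gamma\ge0$, it follows that
$A_tf=o(t^\gamma\log t)$ almost everywhere. As $S_Nf$ is nondecreasing in
$N$, this is enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}: the positive statement]
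Let $\beta>1$. It suffices to treat $p=1+1/\beta$. Fix $\tau>1$ and put
$N_t=\lfloor\tau^t\rfloor$. Splitting $f$ at height $t^\beta$, we have
\begin{align*}
 \sum_t\bigl\|\Delta_{N_t}([f>t^\beta]f)\bigr\|_1
 &\le2\int f\sum_t[t^\beta<f]\le2\int f^{p},\\
 \sum_t\bigl\|\Delta_{N_t}([f\le t^\beta]f)\bigr\|_2^2
 &\le C\int f^2\sum_t[t^\beta\ge f]\,t^{-\beta}\le C'\int f^{p}.
\end{align*}
So $\Delta_{N_t}f\to0$ almost everywhere. By monotonicity of $S_Nf$, all
limit points of $S_Nf/N$ lie between $\tau^{-1}\lim P_Nf$ and
$\tau\lim P_Nf$. Now let $\tau$ decrease to $1$ along a sequence.
\end{proof}

The next argument passes to a sparse set of averages. LaVictoire
\cite{LaV} used the same idea to obtain $L^1$ results from Fourier decay.

\begin{proof}[Proof of Theorem \ref{thm:lac}(2)]
After changing finitely many $\xi_n$ and enlarging the others, we may
apply Lemma \ref{lem:random} with $\sigma_N\to0$. Choose
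$0=t_0<t_1<\cdots$ with $\sigma_{2^{t_i}}\le2^{-i-t_{i-1}}$ for $i\ge1$.
Given a nonnegative $f\in L^1$, write $f=f_i'+f_i''+f_i'''$, where
\[
 f_i'=[f\le2^{t_{i-1}}]f,\qquad f_i''=[2^{t_{i-1}}<f\le2^{t_i}]f,\qquad
 f_i'''=[f>2^{t_i}]f.
\]
Then $P_Nf_i'\le P_Nf$, and
\begin{gather*}
 \sum_i\|\Delta_{2^{t_i}}f_i'\|_2^2\le C\|f\|_1,\qquad
 \sum_i\|A_{t_i}f_i''\|_1\le\|f\|_1,\\
 \sum_i\mu\{A_{t_i}f_i'''\ne0\}\le\sum_i2^{t_i}\mu\{f>2^{t_i}\}
 \le2\|f\|_1.
\end{gather*}
Hence $\sup_iA_{t_i}f<\infty$ almost everywhere. Let $w_t=1$ if $t$ is one
of the $t_i$, and $w_t=2^{-t}$ otherwise. Then $C_p(w)=\infty$ for every
$p$, but $\sup_tw_tA_tf$ is finite almost everywhere for every
$f\in L^1$.
\end{proof}

\section{Khintchine's Sums}

Quas and Wierdl obtained their lower bounds by comparing the maps $T_n$
with translations by $\log n$ \cite[Lemma 5.1]{QW}. For the upper bound
we let the two actions run together. We build the sum
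$\sum_n f(T_nx)/n$ as an Euler product, one prime at a time. Each prime
performs an averaging, and so increases the integral of a concave
function. The total increase is bounded, and this limits the set on which
the sum is large.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Let $f\ge0$. Give $X\times\R$ the product $\nu$ of $\mu$ and Lebesgue
measure, and put
\[
 U_ng(x,s)=g(T_nx,s-\log_2n),\qquad F(x,s)=[0\le s<2]f(x),\qquad
 G=\sum_{n\ge1}\frac{U_nF}n.
\]
The $U_n$ preserve integrals, and $U_{mn}=U_mU_n$. Note that
\begin{equation}\label{eq:GV}
 G(x,s)\ge V_tf(x)\qquad\text{for }t\le s<t+1.
\end{equation}

Let $q_1<q_2<\cdots$ be the primes, and let $\mathcal N_j$ be the set of
positive integers with no prime factors other than $q_1,\dots,q_j$. For
$j\ge0$ put
\[
 c_j=\prod_{i\le j}\Bigl(1-\frac1{q_i}\Bigr),\qquad
 F_j=c_j\sum_{n\in\mathcal N_j}\frac{U_nF}n.
\]
Then $\int F_j\,d\nu=2\|f\|_1$, and $F_j$ vanishes for $s<0$. Let
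$q=q_j$. Separating the multiples of $q$ from the other terms gives
\begin{equation}\label{eq:euler}
 F_j=\Bigl(1-\frac1q\Bigr)F_{j-1}+\frac1qU_qF_j.
\end{equation}

Let $h(u)=\min(u,1)$ and $\phi=2h-h^2$. For $u,v\ge0$ we have
\begin{equation}\label{eq:concave}
 \phi(u)\le\phi(v)+2(1-h(v))(u-v)-(h(u)-h(v))^2.
\end{equation}
Indeed, there is equality if $u-v$ is replaced by $h(u)-h(v)$, and
$h(u)-h(v)\le u-v$ whenever $h(v)<1$.

Apply \eqref{eq:concave} with $v=F_j$, first for $u=F_{j-1}$ and then for
$u=U_qF_j$, and average with weights $1-1/q$ and $1/q$. The linear terms
cancel by \eqref{eq:euler}. Dropping one of the two squares, we find
\[
 \frac1q\bigl(h(U_qF_j)-h(F_j)\bigr)^2\le
 \phi(F_j)-\Bigl(1-\frac1q\Bigr)\phi(F_{j-1})-\frac1qU_q\phi(F_j).
\]
The integral of the right side is
$(1-1/q)\int(\phi(F_j)-\phi(F_{j-1}))\,d\nu$. In particular it is
nonnegative, so we may drop the factor $1-1/q$ and telescope. Since
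$0\le\phi(u)\le2u$, we get
\[
 \sum_{j\ge1}\frac1{q_j}\int\bigl(h(U_{q_j}F_j)-h(F_j)\bigr)^2\,d\nu
 \le4\|f\|_1.
\]

Suppose that $2^s<q_j$. Then $U_{q_j}F_j(x,s)=0$. Also
$F_j(x,s)=c_jG(x,s)$, because only the $n\le2^s$ contribute to $G(x,s)$,
and these all lie in $\mathcal N_j$. Therefore
\begin{equation}\label{eq:energy}
 \int\sum_{j\ge1}\frac{[q_j>2^s]}{q_j}\,h\bigl(c_jG(x,s)\bigr)^2\,
 d\nu(x,s)\le4\|f\|_1.
\end{equation}

Let $i=i(s)$ be the number of primes up to $2^s$. We have $c_j\to0$ and
$c_{j-1}^2-c_j^2\le2c_{j-1}^2/q_j\le8c_j^2/q_j$. So wherever
$c_iG(x,s)\ge1$, the integrand in \eqref{eq:energy} is at least
\[
 \sum_{j>i}\frac{c_j^2}{q_jc_i^2}\ge
 \frac1{8c_i^2}\sum_{j>i}(c_{j-1}^2-c_j^2)=\frac18.
\]
Thus $\nu\{(x,s)\colon c_{i(s)}G(x,s)\ge1\}\le32\|f\|_1$. By Mertens'
theorem there is an absolute constant $K$ such that $c_{i(s)}\ge1/(Kt)$
whenever $1\le t\le s<t+1$. With \eqref{eq:GV}, this gives
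\[
 \sum_{t\ge1}\mu\{V_tf\ge Kt\}\le32\|f\|_1.
\]
Replacing $f$ by $Kf/\lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Apply Theorem \ref{thm:mult} to $T_nx=nx\bmod1$ with
$\lambda=1,1/2,1/3,\dots$. By the Borel--Cantelli lemma, $V_t|f|=o(t)$
almost everywhere. For $N\in I_t$ we then have
\[
 |K_Nf|\le|f|+\sum_{k\le t}2^kV_k|f|=o(t2^t).\qedhere
\]
\end{proof}

The weights $w_t=1/t$ have $C_1(w)=\infty$, so Khintchine's operators are
not ultimately bad in $L^1$. The same estimates show that
$\sup_{N\ge2}|K_Nf|/(N\log N)$ is of weak type $(1,1)$.

\section{Ultimate Badness in $L^1$ Alone}

In $L^1$ we are free to work at a very small level $y$, and this makes the
numbers $k_t$ in Lemma \ref{lem:layers}(2) small. So it is enough that
short sums be distinct. The next lemma shows that this is compatible with
a good $L^2$ bound.

\begin{lem}\label{lem:window}
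Let $\ell\ge r\ge2$ and $R=r^{6\ell}$. There are sets of integers
$D_i\subset[2^iR,2^{i+1}R)$, $1\le i\le r$, each with $\ell$ elements,
such that
\begin{enumerate}
\item the subsets of $\bigcup_iD_i$ with at most $\ell$ elements have
distinct sums;
\item in every system, and with an absolute constant $C$,
\[
 \Bigl\|\max_{i\le r}\Bigl|\frac1\ell\sum_{d\in D_i}f\circ T^d\Bigr|
 \Bigr\|_2\le C\sqrt{\log r}\,\|f\|_2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\ell$ points independently and uniformly from each interval. The
number of nonempty signed sums of at most $2\ell$ of these $r\ell$ points
is at most
\[
 \sum_{k\le2\ell}\binom{r\ell}k2^k\le r^{2\ell}(1+2/r)^{r\ell}
 \le r^{5\ell}.
\]
Each vanishes with probability at most $1/R$. So with probability at
least $3/4$ the points are distinct and (1) holds.

Let $Z_i(\alpha)$ be $\sum_{d\in D_i}e^{2\pi\sqrt{-1}\,d\alpha}$ minus its
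expectation. By \eqref{eq:hoeff}, $\E\exp(|Z_i(\alpha)|^2/(8\ell))\le5$.
By independence,
\[
 \mathbb P\Bigl(\sum_i|Z_i(\alpha)|^2>104\,\ell^2\log r\Bigr)
 \le5^rr^{-13\ell}\le r^{-10\ell}.
\]
Take $r2^{r+1}R\le r^{9\ell}$ equally spaced values of $\alpha$. Between
consecutive values each $Z_i$ changes by at most $4\pi\ell/r$. So with
probability at least $3/4$ we have
$\sup_\alpha\sum_i|Z_i(\alpha)|^2=O(\ell^2\log r)$. By the spectral
theorem, the square function of the differences between the averages in
(2) and their expectations then has norm $O(\sqrt{\log r}\,\|f\|_2)$. The
expectations are dominated by twice the ergodic maximal function, and (2)
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onlyL1}]
For $j\ge1$ let $r_j=2^j$ and $\ell_j=2^{r_j^2}$, and call
$W_j=\{r_j^2+1,\dots,r_j^2+r_j\}$ the $j$th window. The windows are
disjoint, $\ell_{j+1}=\ell_j^4$, and $2^t\le\ell_j^2$ for $t\in W_j$.

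We define the sequence block by block, starting from $a_1=1$. If $t$ lies
in no window, let each $a_n$ with $n\in I_t$ exceed the sum of all earlier
terms. On reaching $W_j$, choose an integer $Q_j$ exceeding the sum of all
earlier terms, and take the sets $D_i$ of Lemma \ref{lem:window} with
$r=r_j$ and $\ell=\ell_j$. For $t=r_j^2+i$, let $(a_n)_{n\in I_t}$ list
the elements of $Q_jD_i$ in order, each repeated $2^{t-1}/\ell_j$ times.

First let $1<p<\infty$ and $\theta=\min(1/p,1-1/p)$. For $t\in W_j$, the
operator $A_t$ is a convex combination of $A_{r_j^2}$ and the averages
over the sets $Q_jD_i$. By Lemma \ref{lem:window}(2) applied to
$T^{Q_j}$, the operator $\max_{t\in W_j}|A_tf|$ has norm
$O(\sqrt{\log r_j})$ on $L^2$. Its norm is at most $r_j$ on $L^1$ and at
most $1$ on $L^\infty$. By interpolation, its norm on $L^p$ is
$O(r_j^{1/p-\theta}(\log r_j)^\theta)$. Let $w_t=r_j^{\theta/2-1/p}$ on
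$W_j$, and $w_t=2^{-t}$ outside the windows. Summing the norms shows that
$\sup_tw_t|A_tf|$ is bounded on $L^p$. But $C_p(w)\ge r_j^{\theta/2}$ for
all $j$. So the sequence is not ultimately bad in $L^p$.

Now suppose that $C_1(w)=\infty$ and $w_t\le1$. If the supremum defining
$C_1(w)$ remains infinite when $t$ is restricted to lie outside the
windows, we conclude by Lemma \ref{lem:core}(2), with singleton cells, and
Lemma \ref{lem:transfer}. We may therefore assume that it remains infinite
when $t$ is restricted to the windows.

Let $z>0$, and let $J$ be a finite subset of $\bigcup_jW_j$ such that
\begin{equation}\label{eq:adm}
 \ell_jz\ge1\quad\text{and}\quad\sum_{t\in J\cap W_j}\frac z{w_t}\le\frac12
 \qquad\text{whenever $W_j$ meets $J$.}
\end{equation}
For $t\in J\cap W_j$, take the $\ell_j$ values of $(a_n)_{n\in I_t}$ as
singleton cells, and put $k_t=\lceil\ell_jz/w_t\rceil$. Then
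$k_t\le\ell_j/2$ and $k_t\le2\ell_jz/w_t$, so
$\sum_{t\in J\cap W_j}k_t\le\ell_j$. Consider two distinct selections of
type at most $\mathbf k$. In the last window $W_j$ where they differ,
their contributions differ by a nonzero multiple of $Q_j$, by Lemma
\ref{lem:window}(1). Hence their sums differ, and Lemma
\ref{lem:layers}(2) applies. We have $\rho_t\ge w_t/(4z)$, and
$w_tA_t\one_B\ge w_tk_t/(2\ell_j)\ge z/2$ on $E_t$. Thus
\[
 \frac z2\cdot\frac{|E(B,z/2)|}{|B|}\ge\frac18\sum_{t\in J}w_t.
\]
By Lemma \ref{lem:transfer}, it remains to make $\sum_Jw_t$ arbitrarily
large subject to \eqref{eq:adm}.

Put $s_j=\sum_{t\in W_j}w_t$. If the $s_j$ are unbounded, take
$J=\{t\in W_j\colon w_t\ge1/r_j\}$ and $z=1/(2r_j^2)$. Then \eqref{eq:adm}
holds and $\sum_Jw_t\ge s_j-1$.

Suppose instead that $s_j\le s$ for all $j$. Choose $y$ and a finite set
$J_0\subset\bigcup_jW_j$ on which $y<w_t<2^ty$, with $\sum_{J_0}w_t$ as
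large as we please. Put $z=y^2/(2s)$. Since $1/w_t\le w_t/y^2$ on $J_0$,
the second condition in \eqref{eq:adm} holds. Form $J$ by deleting from
$J_0$ the windows with $\ell_jz<1$. The last of these windows has weight
at most $s$. The others satisfy $\ell_j^4<2s/y^2$, so their elements in
$J_0$ have $w_t<2^ty<\sqrt{2s}$, and therefore have total weight at most
$2\sqrt{2s}$. Hence $\sum_Jw_t\ge\sum_{J_0}w_t-s-2\sqrt{2s}$, which
completes the proof.
\end{proof}

\section{Questions and Remarks}

\begin{rem}
Lemmas \ref{lem:layers} and \ref{lem:core} hold equally for real numbers.
Replacing each point of $B$ by a sufficiently short interval gives the
same violations of the weak type inequality for translations of $\R$. By
transference \cite[Fact 2.1]{QW}, lacunary sequences of real numbers are
therefore ultimately bad for aperiodic flows.
\end{rem}

\begin{rem}
Theorem \ref{C} settles every pair $(\beta,p)$, but on a finer scale a gap
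remains, as it does in the powers of $\log\log N$ in Theorem \ref{B}. Let
$(\xi_n)$ be as in Lemma \ref{lem:random}, and consider the sequences with
$a_{n+1}/a_n\ge1+\xi_n$. If $\sum_t\xi_{2^t}/\log(1/\xi_{2^t})=\infty$,
they are all strong sweeping out, by Theorem \ref{thm:sub}. If
$\sum_t\xi_{2^t}<\infty$, then
$\sum_t\sigma_{\lfloor\tau^t\rfloor}<\infty$ for every $\tau>1$, and Lemma
\ref{lem:random} provides one that is good for $L^2$. We have not been
able to decide the cases in between.
\end{rem}

\begin{quest}
Is there a sequence with $a_{n+1}/a_n\ge1+1/(\log n\log\log n)$ for large
$n$ that is good for $L^2$?
\end{quest}

\begin{rem}
Daskalakis, Mirek and Wierdl \cite{DMW} proved that
$\lfloor\exp((\log n)^c)\rfloor$ is good for every $L^p$ with $p>1$ when
$1<c<8/7$, and asked about $L^1$. Corollary \ref{cor:L1} shows that this
sequence is not good for $L^1$ when $c>2$. It does not reach their range
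of $c$.
\end{rem}

\begin{quest}
Can a sequence with $n(a_{n+1}/a_n-1)\to\infty$ be good for $L^1$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{ABJLRW} M. Akcoglu, A. Bellow, R. L. Jones, V. Losert,
K. Reinhold-Larsson and M. Wierdl, \emph{The strong sweeping out property
for lacunary sequences, Riemann sums, convolution powers, and related
matters}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 207--253.

\bibitem{AJR} M. Akcoglu, R. L. Jones and J. M. Rosenblatt, \emph{The
worst sums in ergodic theory}, Michigan Math. J. \textbf{47} (2000),
265--285.

\bibitem{Bo85} J. Bourgain, \emph{Sidon sets and Riesz products}, Ann.
Inst. Fourier \textbf{35} (1985), 137--148.

\bibitem{Bo88} J. Bourgain, \emph{On the maximal ergodic theorem for
certain subsets of the integers}, Israel J. Math. \textbf{61} (1988),
39--72.

\bibitem{DMW} L. Daskalakis, M. Mirek and M. Wierdl, \emph{Pointwise
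ergodic theorems along sequences of intermediate growth},
arXiv:2609.13626.

\bibitem{FT} J. Friedman and J.-P. Tillich, \emph{Generalized
Alon--Boppana theorems and error-correcting codes}, SIAM J. Discrete Math.
\textbf{19} (2005), 700--718.

\bibitem{Ho} B. S. Ho, \emph{Counterexamples for lacunary dilates via
dyadic spike blocks}, arXiv:2604.18535.

\bibitem{JLW} R. L. Jones, M. Lacey and M. Wierdl, \emph{Integer sequences
with big gaps and the pointwise ergodic theorem}, Ergodic Theory Dynam.
Systems \textbf{19} (1999), 1295--1308.

\bibitem{JW} R. L. Jones and M. Wierdl, \emph{Convergence and divergence
of ergodic averages}, Ergodic Theory Dynam. Systems \textbf{14} (1994),
515--535.

\bibitem{LaV} P. LaVictoire, \emph{Pointwise convergence for subsequences
of weighted averages}, Colloq. Math. \textbf{124} (2011), 157--168.

\bibitem{Marstrand} J. M. Marstrand, \emph{On Khinchin's conjecture about
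strong uniform distribution}, Proc. London Math. Soc. (3) \textbf{21}
(1970), 540--556.

\bibitem{MRW} S. Mondal, M. Roy and M. Wierdl, \emph{Sublacunary sequences
that are strong sweeping out}, arXiv:2210.15894.

\bibitem{QW} A. Quas and M. Wierdl, \emph{Rates of divergence of
non-conventional ergodic averages}, Ergodic Theory Dynam. Systems
\textbf{30} (2010), 233--262. Results are numbered as in
arXiv:math/0409001.

\end{thebibliography}

\end{document}
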